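\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xp}{\mathsf{X}^+}
\newcommand{\Xh}{\widehat{\mathsf{X}}}
\newcommand{\OX}{\mathcal{O}_{\mathsf{X}^+}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Past}{\mathcal{P}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ed}{\mathcal{E}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
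\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Shift spaces, crossed products and extensions by AF algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $C^*$-algebras of one-sided infinite minimal shift spaces. They are exactly the unital extensions of Cantor minimal crossed products by non-zero stable AF algebras for which the index of a generator of $K_1$ is an order unit. They are classified by $K$-theory, and every possible value of the invariant occurs. In particular, the stabilization of every unital AF algebra occurs as the kernel over every strong orbit equivalence class. Carlsen had obtained such an extension, with a finite sum of copies of the compact operators as kernel, when there are only finitely many left special elements.

For an arbitrary shift space we obtain an extension of the crossed product of a canonical subshift, and we show that both hypotheses in Carlsen's theorem are necessary.
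\end{abstract}

\maketitle

\section{Introduction}

Two $C^*$-algebras have long been studied in connection with a shift space $\X$. One is the crossed product $C(\X)\rtimes\Z$, which for infinite minimal $\X$ is a complete invariant of strong orbit equivalence \cite{GPS}. The other is the algebra $\OX$ of the one-sided shift space $\Xp$. It generalizes the Cuntz--Krieger algebras and goes back to Matsumoto \cite{Mat}; we use the version considered in \cite{Car,BC}.

The two were related by Carlsen in \cite[Theorem 8.18]{Car}. If $\X$ has a property called $(*)$, there is a canonical surjection $\rho:\OX\to C(\X)\rtimes\Z$. If in addition $\X$ has only finitely many left special elements, none of them periodic (property $(**)$), then $\ker\rho$ is a finite direct sum of copies of the compact operators $\K$. This case is the setting of the $K$-theory computations in \cite{CE}, of the classification of these algebras up to stable isomorphism in \cite{ERR}, and of the structure results in \cite{Brix,HW}. Recently Wei \cite{Wei} computed the nuclear dimension of $\OX$ for all aperiodic $\X$, by a method which does not go through $\ker\rho$. We know of no description of the extension beyond property $(**)$.

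The main purpose of this paper is to give a complete description for minimal shift spaces. We show that every infinite minimal $\X$ gives an extension
\begin{equation}\label{eq:intro}
0\longrightarrow B\otimes\K\longrightarrow\OX\longrightarrow C(\X)\rtimes\Z\longrightarrow0
\end{equation}
with $B$ a unital AF algebra, in which the index map takes a generator of $K_1(C(\X)\rtimes\Z)\cong\Z$ to an order unit of $K_0(B)$. We then show that there is no further restriction: \emph{every} unital extension of this form, of the crossed product of any Cantor minimal system, is the $C^*$-algebra of a minimal shift space on four letters (Theorem \ref{thm:main}). The isomorphism classes correspond bijectively to an explicit class of exact sequences of groups. In these terms, property $(**)$ is the case where $B$ is finite dimensional.

Part of this needs no minimality. For every $\X$ there is a canonical surjection of $\OX$ onto the crossed product of a subshift $\X_*\subseteq\X$, and Carlsen's map exists if and only if $\X$ has property $(*)$ (Theorem \ref{thm:quotient}). We also determine when the groupoid of the kernel is AF, and when the kernel is a finite sum of copies of $\K$. We do not determine which kernels occur for non-minimal shift spaces.

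Several ideas come from earlier work. Lemma \ref{lem:minimal} rests on the irreducibility of minimal maps, due to Kolyada, Snoha and Trofimchuk \cite{KST}. Cheriyath and Donoso \cite{CD} prescribed the \emph{number} of asymptotic components of a minimal subshift in a given strong orbit equivalence class. Our construction is in the same spirit, but it has to prescribe the topological groupoid of the left special points, as well as an extension of $K$-groups. The uniqueness statement, Theorem \ref{thm:unique}, follows the method of R{\o}rdam \cite{Ror} and of Eilers, Restorff and Ruiz \cite{ERR}, who work up to stable isomorphism. The unit is handled with the tools of Gabe and Ruiz \cite{GR}.

Section \ref{sec:not} fixes notation. Sections \ref{sec:quot} and \ref{sec:ker} treat the quotient and the kernel for arbitrary shift spaces. Section \ref{sec:con} contains the construction of minimal shift spaces with prescribed invariant, and Section \ref{sec:class} the main theorem. Two appendices collect what we need about dimension groups and about extensions.

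\section{Notation and preliminaries}\label{sec:not}

Let $\X\subseteq\al^\Z$ be a non-empty two-sided shift space over a finite alphabet, with shift $\tau$. Let $\pi(z)=z_{[0,\infty[}$, and let $\sigma$ be the shift on $\Xp=\pi(\X)$; it is surjective. For a word $u$, let $D_u$ be the set of $x\in\Xp$ beginning with $u$, and put $D_{u^{-1}}=\sigma^{|u|}(D_u)$. For $x\in\Xp$ put
\[
\Past_k(x)=\{u\in\al^k\mid ux\in\Xp\},\qquad d(x)=|\Past_1(x)|.
\]
We call $x$ \emph{left special} if $d(x)\ge2$. The set of these points is the closed set $L=\bigcup_{a\neq b}D_{a^{-1}}\cap D_{b^{-1}}$, where $a,b\in\al$. It is non-empty if $\X$ is infinite. The shift space has \emph{property $(*)$} if for each word $u$ occurring in $\X$ there is an $x\in\Xp$ with $\Past_{|u|}(x)=\{u\}$. It has \emph{property $(**)$} if moreover $\pi^{-1}(L)$ is finite and contains no periodic point.

Let $\Bo$ be the Boolean algebra on $\Xp$ generated by the closed sets
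\[
C(u,v)=\{vx\in\Xp\mid ux\in\Xp\}.
\]
It contains the clopen sets and is closed under images and preimages by $\sigma$. Its Stone space $\Xh$ contains $\Xp$ as a dense subset, and $Y\in\Bo$ corresponds to its closure $\widehat Y$. The shift extends to a surjective local homeomorphism $\sigma$ of $\Xh$, which maps $\widehat D_a$ homeomorphically onto $\widehat D_{a^{-1}}$. This is the cover of \cite[Section 2]{BC}. For $\xi\in\Xh$, the set $\Past_k(\xi)=\{u\in\al^k\mid\xi\in\widehat D_{u^{-1}}\}$ is in bijection with $\sigma^{-k}(\xi)$. So $\widehat L$ is the set of points with at least two preimages.

By \cite[Section 2]{BC}, $\OX$ is the $C^*$-algebra of the amenable \'etale groupoid
\[
\G=\{(\xi,k-l,\eta)\in\Xh\times\Z\times\Xh\mid k,l\ge0,\ \sigma^k\xi=\sigma^l\eta\}.
\]
The generator $S_a$ is the characteristic function of $\{(\xi,1,\sigma\xi)\mid\xi\in\widehat D_a\}$. Each $Y\in\Bo$ gives a projection $1_Y\in\OX$, whose $K_0$-class we denote by $[Y]$. If $Y\subseteq D_u$, then
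\begin{equation}\label{eq:equiv}
1_Y=S_u1_{\sigma^{|u|}(Y)}S_u^*,\quad\text{and}\quad 1_Y\sim1_{\sigma^{|u|}(Y)},
\end{equation}
where $S_u=S_{u_1}\dotsm S_{u_{|u|}}$. We write $U$ for the unitary in $C(\X)\rtimes\Z$ with $UfU^*=f\circ\tau$. AF algebras are separable, and a groupoid is \emph{AF} if it is an increasing union of compact open principal subgroupoids with the same totally disconnected unit space.

\section{The crossed product as a quotient of $\OX$}\label{sec:quot}

\begin{definition}
Let $\X_*$ be the set of $z\in\X$ such that for every subword $u$ of $z$ there is an $x\in\Xp$ with $\Past_{|u|}(x)=\{u\}$. Let $J_\X$ be the ideal of $\OX$ generated by $1_L$.
\end{definition}

The set $\X_*$ is closed and $\tau$-invariant, possibly empty. It equals $\X$ exactly when $\X$ has property $(*)$.

\begin{theorem}\label{thm:quotient}
For every shift space $\X$ there is an exact sequence
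\[
0\longrightarrow J_\X\longrightarrow\OX\overset{\rho}{\longrightarrow}C(\X_*)\rtimes\Z\longrightarrow0
\]
with $\rho(S_a)=1_{\X_*\cap\pi^{-1}(D_a)}U$. A $*$-homomorphism $\OX\to C(\X)\rtimes\Z$ which maps each $S_a$ to $1_{\pi^{-1}(D_a)}U$ exists if and only if $\X$ has property $(*)$.
\end{theorem}

\begin{proof}
Let $Z\subseteq\Xh$ be the union of the $\G$-orbits which miss $\widehat L$. It is closed and invariant, and $\OX/J_\X=C^*(\G|_Z)$. A point $\xi$ lies in $Z$ if and only if $\Past_k(\sigma^j\xi)$ is a singleton for all $j,k\ge0$. So $\sigma$ is a homeomorphism of $Z$, and $C^*(\G|_Z)=C(Z)\rtimes\Z$.

For $\xi\in Z$ define $z(\xi)\in\X$ by $\sigma^j\xi\in\widehat D_{z(\xi)_j}$, $j\in\Z$. This map is continuous and equivariant. It is injective, because $\xi\in\widehat{C(u,v)}$ if and only if $z(\xi)_{[0,|v|[}=v$ and $z(\xi)_{[|v|-|u|,|v|[}=u$. We show that its image is $\X_*$.

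If $u$ is a subword of $z(\xi)$, then $\Past_{|u|}(\eta)=\{u\}$ for some $\eta\in Z$. This condition defines a clopen subset of $\Xh$, which must meet $\Xp$. Hence $z(\xi)\in\X_*$. Conversely, let $z\in\X_*$. Choose $x_n\in\Xp$ with $\Past_{2n}(x_n)=\{z_{[-n,n[}\}$, and let $\xi\in\Xh$ be a cluster point of the sequence $z_{[0,n[}x_n$. For $n\ge j,k$ we have $\Past_k(z_{[j,n[}x_n)=\{z_{[j-k,j[}\}$. So $\Past_k(\sigma^j\xi)=\{z_{[j-k,j[}\}$ for all $j,k\ge0$, which says that $\xi\in Z$ and $z(\xi)=z$. This proves the first statement, and with it the sufficiency of $(*)$.

Suppose that $\rho'$ is a $*$-homomorphism as in the second statement. Then $\rho'(S_a^*S_aS_b^*S_b)=0$ for $a\ne b$, so $\rho'(1_L)=0$ and $\rho'$ factors through $\rho$. If $u$ occurs in $\X$, then $\rho'(S_uS_u^*)\neq0$. Hence $\rho(S_uS_u^*)\ne0$, and $u$ occurs in $\X_*$. Thus $\X_*=\X$.
\end{proof}

The condition on the generators cannot be left out of the second statement.

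\begin{example}
Let $w\in\{0,1\}^\Z$ have its $1$'s at the positions $0,1,3,6,10,\dotsc$, and let $\mathsf S$ be the set of sequences with at most one $1$. The orbit closure of $w$ is $\mathsf W=\{\tau^iw\mid i\in\Z\}\cup\mathsf S$. Inside $\mathsf W^3$ put
\[
\mathsf Y=\overline{\{(\tau^iw,\tau^jw,\tau^kw)\mid k>j\}},\qquad
\X=\mathsf Y\cup\{(s,y,y)\mid s\in\mathsf S,\ y\in\mathsf W\}.
\]
A translate of $w$ is determined in $\mathsf W$ by any of its right tails, so $\mathsf Y\subseteq\X_*$. The map $\mathrm{id}\times\mathrm{id}\times\tau$ embeds $\X$ equivariantly in $\mathsf Y$. Hence $C(\X)\rtimes\Z$ is a quotient of $C(\X_*)\rtimes\Z$, and so of $\OX$.

However, $\X$ does not have property $(*)$. Let $s\in\mathsf S$ have $s_0=1$, and put $z=(s,w,w)$ and $u=z_{[0,2[}$. The word $11$ occurs only once in $w$, so $z$ is the only point of $\X$ with $u$ at position $0$. It agrees with $(0^\infty,w,w)\in\X$ on $[2,\infty[$, but not at $0$. So $\Past_2(x)\neq\{u\}$ for all $x\in\Xp$.
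\end{example}

\section{The structure of the kernel}\label{sec:ker}

\begin{definition}
We call $\X$ \emph{sparse} if for all $x\in\Xp$ and $m\ge1$ there is an $n\ge0$ such that none of $\sigma^{n+1}x,\dotsc,\sigma^{n+m}x$ is left special.
\end{definition}

\begin{lemma}\label{lem:minimal}
Every minimal shift space has property $(*)$ and is sparse.
\end{lemma}

\begin{proof}
Suppose that $F\subseteq\Xp$ is closed and $\sigma(F)=\Xp$. Then $F$ contains an infinite backward orbit. A cluster point of this orbit has its whole forward orbit in $F$, so $F=\Xp$ by minimality (cf.\ \cite{KST}). By induction, no proper closed subset is mapped onto $\Xp$ by a power of $\sigma$.

Let $u$ be a word of length $m$ occurring in $\X$. It follows that the open set $O=\Xp\setminus\sigma^m(\Xp\setminus D_u)$ is non-empty. Its points $y$ satisfy $\Past_m(y)=\{u\}$, which gives $(*)$. For every $x\in\Xp$ there is a $t\ge m$ with $\sigma^tx\in O$, and then $\sigma^{t-j}x\notin L$ for $0\le j<m$.
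\end{proof}

\begin{theorem}\label{thm:kernel}
The groupoid $\G|_{\widehat L}$ is AF if and only if $\X$ is sparse. In that case $B_\X=1_L\OX1_L$ is a unital AF algebra and $J_\X\cong B_\X\otimes\K$. Moreover, the index map takes $-[U]$ to the class of the function $d-1$, and this class is an order unit of $K_0(J_\X)$.
\end{theorem}

\begin{proof}
Suppose that $\X$ is sparse. For $\xi\in\Xh$ let $n_m(\xi)$ be the least $n\ge0$ with $\sigma^{n+1}\xi,\dotsc,\sigma^{n+m}\xi\notin\widehat L$. For fixed $n$, this condition defines an open subset of $\Xp$ which belongs to $\Bo$. Finitely many of these sets cover $\Xp$, and their closures cover $\Xh$. So $n_m$ is well defined, bounded and locally constant. Clearly $n_m\le n_{m+1}$, and
\begin{equation}\label{eq:nm}
n_m(\xi)=k+n_m(\sigma^k\xi)\quad\text{for }0\le k\le n_m(\xi).
\end{equation}
It follows that the sets
\[
\G_m=\bigl\{(\xi,n_m(\xi)-n_m(\eta),\eta)\bigm|\xi,\eta\in\widehat L,\ \sigma^{n_m(\xi)}\xi=\sigma^{n_m(\eta)}\eta\bigr\}
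\]
form an increasing sequence of compact open principal subgroupoids.

Let $(\xi,k-l,\eta)\in\G|_{\widehat L}$, with $k,l$ as small as possible subject to $\sigma^k\xi=\sigma^l\eta$. This common point lies in $\widehat L$: either it is $\xi$ or $\eta$, or it has the two distinct preimages $\sigma^{k-1}\xi$ and $\sigma^{l-1}\eta$. For $m\ge k,l$ we therefore have $n_m(\xi)\ge k$ and $n_m(\eta)\ge l$, and \eqref{eq:nm} shows that $(\xi,k-l,\eta)\in\G_m$. Thus $\G|_{\widehat L}$ is AF.

If $\X$ is not sparse, some $x\in\Xp$ visits $L$ at times $t_1<t_2<\dotsb$ with bounded gaps. The elements $(\sigma^{t_i}x,t_{i+1}-t_i,\sigma^{t_{i+1}}x)$ lie in a compact subset of $\G|_{\widehat L}$, but their products do not. So $\G|_{\widehat L}$ is not AF.

Assume again that $\X$ is sparse. Then $B_\X=C^*(\G|_{\widehat L})$ is AF. It is a full corner of $J_\X$, so $J_\X$ is AF and $J_\X\otimes\K\cong B_\X\otimes\K$. Order $\al$, and put
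\[
F_a=D_{a^{-1}}\setminus\bigcup_{b<a}D_{b^{-1}},\qquad W=\sum_{a\in\al}S_a1_{F_a}.
\]
The sets $F_a$ partition $\Xp$, so $W$ is an isometry. Since $D_{a^{-1}}\setminus F_a\subseteq L$, we have $\rho(W)=U$. By \eqref{eq:equiv}, the projection $q=1-WW^*\in J_\X$ has class $\sum_a[D_{a^{-1}}\setminus F_a]$, which is the class of $d-1$. This identifies the index. The class is an order unit because $d-1\ge1_L$.

Finally, the projections $W^kqW^{*k}\in J_\X$ are mutually orthogonal and equivalent to $q$. So the scale of $K_0(J_\X)$ contains all positive multiples of an order unit, and is the whole positive cone. By Elliott's theorem \cite{Ell76}, $J_\X$ is stable.
\end{proof}

\begin{corollary}
Let $\X$ have property $(*)$. Then $\ker\rho$ is a finite direct sum of copies of $\K$ if and only if $\X$ has property $(**)$.
\end{corollary}

\begin{proof}
Sufficiency is \cite[Theorem 8.18]{Car}. If $J_\X\cong\K^n$, then $1_L\OX1_L$ is finite dimensional, so $\G|_{\widehat L}$ is finite. Hence $L$ is finite. It contains no eventually periodic point, since such a point has infinite isotropy. Consequently, for $x\in L$, the set $\sigma^{-k}(x)$ meets $L$ for only finitely many $k$. So $\pi^{-1}(x)$ is finite and contains no periodic point.
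\end{proof}

We now name the extensions which have appeared, and their $K$-theory.

\begin{definition}\label{def:adm}
A unital $C^*$-algebra $E$ is \emph{admissible} if it has a non-zero stable AF ideal $J$ such that $E/J$ is the crossed product of a minimal homeomorphism of the Cantor set, and the index map takes a generator of $K_1(E/J)\cong\Z$ to an order unit of $K_0(J)$.

An \emph{admissible sequence} is an exact sequence of countable abelian groups
\begin{equation}\label{eq:datum}
0\longrightarrow\Z\longrightarrow H\overset{\iota}{\longrightarrow}\Gamma\overset{\kappa}{\longrightarrow}G\longrightarrow0,
\end{equation}
together with an element $\gamma_0\in\Gamma$, such that
\begin{enumerate}
\item $H$ is a dimension group, and the image $\uu$ of $1\in\Z$ is an order unit;
\item $G$ is a non-cyclic simple dimension group, and $g_0=\kappa(\gamma_0)>0$.
\end{enumerate}
An isomorphism of admissible sequences is an isomorphism of exact sequences which preserves $\uu$, $\gamma_0$ and the orders of $H$ and $G$.
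\end{definition}

If $E$ is admissible, then $J$ is its largest proper ideal. Indeed, if an ideal $I$ is not contained in $J$, then $I+J=E$, so $E/I$ is a unital quotient of the stable algebra $J$ and is zero. The index map is injective and $K_1(J)=0$. So $K_1(E)=0$, and the six-term sequence reduces to an admissible sequence
\[
\Inv(E):\quad 0\to\Z\to K_0(J)\to K_0(E)\to K_0(E/J)\to0,\qquad\gamma_0=[1_E],
\]
which is an isomorphism invariant of $E$. Theorems \ref{thm:quotient} and \ref{thm:kernel} and Lemma \ref{lem:minimal} give the following.

\begin{corollary}\label{cor:adm}
If $\X$ is an infinite minimal shift space, then there is an extension \eqref{eq:intro} with $B=B_\X$, and $\OX$ is admissible.
\end{corollary}

\section{A construction of minimal shift spaces}\label{sec:con}

\begin{theorem}\label{thm:range}
Every admissible sequence is isomorphic to $\Inv(\OX)$ for some infinite minimal shift space $\X$ over an alphabet with four letters.
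\end{theorem}

Fix an admissible sequence \eqref{eq:datum}. We will define $\X$ by a sequence of substitutions. Their incidence matrices will determine $G$, the pattern of their common suffixes will determine $H$, and the letters inside those suffixes will determine $\Gamma$.

\subsection{Preparations}
Choose a Bratteli diagram for $(H,\uu)$ with one vertex at level $0$, in which every vertex emits an edge and every other vertex receives one. Let $\Omega$ be its space of infinite paths. The tail equivalence groupoid on $\Omega$ has a $C^*$-algebra with ordered $K_0$-group $(H,\uu)$. The \emph{height} of a vertex is the number of paths leading to it from level $0$. Let $Q_n$ be the product of the heights of all vertices at levels $\le n$. Thus $Q_0=1$ and $Q_n\mid Q_{n+1}$.

During the construction we choose integers $0=m_0\le m_1\le\dotsb$ with $m_n\ge n$. Let $V_n$ be the set of paths from level $n$ to level $m_n$, and $\Ed_n$ the set of paths from level $n$ to level $m_{n+1}$. For $e\in\Ed_n$, let $s(e)\in V_n$ be its initial part, and obtain $r(e)\in V_{n+1}$ by deleting its first edge. This gives a new Bratteli diagram, with vertex sets $V_n$ and edge sets $\Ed_n$, which has the same path space $\Omega$ and the same tail equivalence groupoid. For $v\in V_n$, let $h_v$ be the height of the first vertex of $v$, and let $[v]\in H$ be the class of its last vertex. Then
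\begin{equation}\label{eq:heights}
h_v\mid Q_n,\qquad\sum_{v\in V_n}h_v[v]=\uu,\qquad h_v=\sum_{r(e)=v}h_{s(e)}\quad(n\ge1).
\end{equation}
The cylinder set of a path in the new diagram from level $0$ to $v$ has class $[v]$. Any given element of $H$ is an integer combination of the $[v]$, $v\in V_n$, once $m_n$ is large. The point of this change of diagram is that $Q_n$ does not depend on $m_n$.

Put $\Gamma_n=\iota(Q_nH)$. There are homomorphisms $\theta_n:G\to\Gamma/\Gamma_n$ such that $\theta_0$ is the identification of $G$ with $\Gamma/\Gamma_0$ and $\theta_{n+1}$ lifts $\theta_n$. Indeed, the obstruction to lifting $\theta_n$ lies in $\Ext(G,\Gamma_n/\Gamma_{n+1})$, which is zero because $G$ is torsion free and $\Gamma_n/\Gamma_{n+1}$ has bounded order \cite[\S27]{Fuchs}.

For a finite set $F$, call a homomorphism $\lambda:\Z^F\to\Gamma$ \emph{$n$-adapted} if $\kappa\lambda(f)>0$ for all $f\in F$ and $\lambda\equiv\theta_n\kappa\lambda$ modulo $\Gamma_n$. Every homomorphism $\Z^F\to G$ which is strictly positive on $F$ has an $n$-adapted lift.

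\subsection{The substitutions}
We construct alphabets $\al_n$, $n$-adapted maps $\lambda_n:\Z^{\al_n}\to\Gamma$, and substitutions $\zeta_n$ taking letters of $\al_{n+1}$ to words over $\al_n$. Each $\al_n$ will contain two letters $\alpha,\beta$ and, disjoint from these and from each other, sets $C_v$ for $v\in V_n$ with $|C_v|=h_v+1$. In each $C_v$ we fix a letter $c_v$.

Let $\al_0$ consist of $\alpha$, $\beta$ and the two letters of the only set $C_v$. By Lemma \ref{lem:dim}(2), $g_0$ is a sum of four strictly positive elements. So we can choose a $0$-adapted $\lambda_0$ with $\sum_{a\in\al_0}\lambda_0(a)=\gamma_0$. Enumerate $G^+$, and suppose that $m_n$, $\al_n$ and $\lambda_n$ have been chosen.

\smallskip
\emph{Step 1: the level $m_{n+1}$.} By Lemma \ref{lem:dim}(1) there are a finite set $F$, a map $p:\Z^F\to G$ which is strictly positive on $F$, and a map $M':\Z^{\al_n}\to\Z^F$ with all matrix entries $\ge1$, such that $pM'=\kappa\lambda_n$, $\ker M'=\ker\kappa\lambda_n$, and the $n$th element of $G^+$ lies in $p(\Z_+^F)$. Let $\lambda'$ be an $(n+1)$-adapted lift of $p$. Both $\lambda'M'$ and $\lambda_n$ reduce to $\theta_n\kappa\lambda_n$ modulo $\Gamma_n$. So for $m_{n+1}$ large enough there are $N'(v,a)\in Q_n\Z$ with
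\begin{equation}\label{eq:target}
\lambda'M'(a)-\lambda_n(a)=\sum_{v\in V_{n+1}}N'(v,a)\,\iota[v]\qquad(a\in\al_n).
\end{equation}

\emph{Step 2: the alphabet.} Let $\al_{n+1}=F\times\{0,\dotsc,l\}$, where $l\ge1$ is so large that we can select $\alpha$, $\beta$ and the sets $C_v$, $v\in V_{n+1}$.

\smallskip
\emph{Step 3: the endings.} We give each $b\in\al_{n+1}$ an \emph{ending}, which is a word over $\al_n$. Partition $\al_{n+1}$ into the sets $C_v$ and singletons. Fix two letters from one of the sets $C_{v'}$, $v'\in V_n$. To the classes of the partition assign distinct words of one positive length in these two letters, each followed by $\beta$, and call these the \emph{tails}. If $\{b\}$ is a class, the ending of $b$ is its tail.

Let $v\in V_{n+1}$, and let $t_v$ be the tail of $C_v$. Let $e_1,\dotsc,e_k$ be the edges with range $v$, and put $v_i=s(e_i)$. For words $w_1,\dotsc,w_k$ not containing $\alpha\beta$, to be chosen shortly, put
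\[
y(e_i)=w_i\,c_{v_{i+1}}\,w_{i+1}\dotsm c_{v_k}\,w_k\,t_v.
\]
Consider the words
\[
c\,y(e_1)\quad(c\in C_{v_1}),\qquad c\,y(e_i)\quad(2\le i\le k,\ c\in C_{v_i}\setminus\{c_{v_i}\}).
\]
By \eqref{eq:heights} there are $h_v+1$ of them, and we assign them bijectively to the letters of $C_v$ as endings. The following properties are immediate.
\begin{itemize}
\item[(a)] For distinct $b,b'\in\al_{n+1}$, neither ending is a suffix of the other, and the two letters preceding their longest common suffix lie in a common set $C_{v'}$. If $b,b'\in C_v$, then this suffix is $y(e)$ for an edge $e$ with $r(e)=v$ and $s(e)=v'$.
\item[(b)] For $e\in\Ed_n$ and $c\in C_{s(e)}$, the word $c\,y(e)$ is a suffix of the ending of some $b\in C_{r(e)}$.
\end{itemize}

Let $\mu_v(w)$ be the number of $b\in C_v$ whose ending has the suffix $w$. For $a\in\al_n$ put
\[
N_n(v,a)=\sum_w(\mu_v(w)-1),
\]
where the sum is over the words $w$ which begin with $a$ and have $\mu_v(w)\ge2$. These are the suffixes of $y(e_1)$ beginning with $a$. If such a suffix begins inside $w_ic_{v_{i+1}}$, or inside $w_kt_v$ when $i=k$, then
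\[
\mu_v(w)-1=h_{v_1}+\dotsb+h_{v_i}.
\]
So adding one letter $a$ to $w_i$ increases $N_n(v,a)$ by this number and changes no other $N_n(v',a')$. The greatest common divisor of these $k$ numbers is $\gcd(h_{v_1},\dotsc,h_{v_k})$. It divides $h_v$, $Q_n$, and the value of $N_n(v,a)$ when all $w_i$ are empty. Hence, for a large integer $j$, we can choose the words $w_i$ so that
\[
N_n(v,a)=N'(v,a)+jh_v\quad\text{for all }v\in V_{n+1},\ a\in\al_n.
\]
We avoid $\alpha\beta$ in $w_i$ by putting the letters $\alpha$ last. Since $\iota(\uu)=0$, equation \eqref{eq:target} also holds with $N_n$ in place of $N'$.

\smallskip
\emph{Step 4: the map $\lambda_{n+1}$.} Let $R$ exceed the length of every ending by at least $2$. Define $M'':\Z^F\to\Z^{\al_{n+1}}$ by
\[
M''(f)=(R+1)\,(f,0)+R\sum_{i=1}^l(f,i).
\]
By Lemma \ref{lem:dim}(2) there is a map $p':\Z^{\al_{n+1}}\to G$, strictly positive on $\al_{n+1}$, with $p'M''=p$. As $\gcd(R,R+1)=1$, the map $M''$ is injective and its image is a direct summand. So $p'$ has an $(n+1)$-adapted lift $\lambda_{n+1}$ with $\lambda_{n+1}M''=\lambda'$: this equation defines it on the summand, and on a basis of a complement we take any lifts of $\theta_{n+1}p'$. The entries $M_n(b,a)$ of $M_n=M''M'$ are all at least $R$, and
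\begin{equation}\label{eq:lambda}
\lambda_n(a)=\sum_{b\in\al_{n+1}}M_n(b,a)\lambda_{n+1}(b)-\sum_{v\in V_{n+1}}N_n(v,a)\,\iota[v].
\end{equation}

\emph{Step 5: the substitution.} Let $\zeta_n(b)$ be $\alpha\beta$, followed by a word not containing $\alpha\beta$, followed by the ending of $b$. We choose the middle word so that each $a\in\al_n$ occurs exactly $M_n(b,a)$ times in $\zeta_n(b)$. This is possible by the choice of $R$.

\smallskip
This completes the induction. By Step 1, the maps $\kappa\lambda_n$ give an isomorphism of ordered groups
\begin{equation}\label{eq:G}
\varinjlim(\Z^{\al_n},M_n)\cong G.
\end{equation}

\subsection{The shift space and its $C^*$-algebra}
Let $\X_n\subseteq\al_n^\Z$ consist of the sequences each of whose subwords occurs in $\zeta_n\dotsm\zeta_{m-1}(b)$ for some $m>n$ and $b\in\al_m$. Since the matrices $M_n$ are strictly positive, $\X_n$ is minimal, all these words occur in it, and $\X_n$ is the union of the translates of $\zeta_n(\X_{n+1})$. Put $\X=\X_0$ and $\zeta^n=\zeta_0\dotsm\zeta_{n-1}$.

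The substitution $\zeta_n$ is injective on letters by (a). In a concatenation of words $\zeta_n(b)$, the word $\alpha\beta$ occurs exactly at the beginning of each factor. By induction, every $z\in\X$ therefore splits uniquely into \emph{$n$-blocks} $\zeta^n(a)$, $a\in\al_n$. We call their starting positions \emph{$n$-cuts}. The $n$-cuts in $[j,\infty[$, and the letters of the $n$-blocks starting there, depend only on $z_{[j,\infty[}$, and do so continuously. In particular $n$-cuts make sense for points of $\Xp$, and the sets
\[
T^n_a=\{\zeta^n(x)\mid x\in\Xp_n,\ x_0=a\}\qquad(a\in\al_n)
\]
are clopen in $\Xp$.

\begin{proof}[Proof of Theorem \ref{thm:range}]
We compute $\Inv(\OX)$ in four claims.

\begin{claim}\label{cl:G}
The shift space $\X$ is infinite, and there is an order isomorphism $K_0(C(\X)\rtimes\Z)\to G$ taking the class of $\pi^{-1}(T^n_a)$ to $\kappa\lambda_n(a)$.
\end{claim}

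The towers with bases $\pi^{-1}(T^n_a)$ and heights $|\zeta^n(a)|$ form a nested sequence of Kakutani--Rokhlin partitions of $\X$ with incidence matrices $M_n$. The heights tend to infinity, so $\X$ is infinite. Every $(n+1)$-block begins with $\zeta^n(\alpha)$ and ends with $\zeta^n(\beta)$. So the partitions generate the topology, and the unions of their bases decrease to a point. For such a sequence, the ordered $K_0$-group is the inductive limit along the incidence matrices \cite{HPS}. The claim follows from \eqref{eq:G}.

\smallskip
For an infinite path $\omega=(e_n,e_{n+1},\dotsc)$ with $e_j\in\Ed_j$, put
\[
x_\omega=y(e_n)\ \zeta_n(y(e_{n+1}))\ \zeta_n\zeta_{n+1}(y(e_{n+2}))\dotsm.
\]

\begin{claim}\label{cl:special}
The map $\omega\mapsto x_\omega$ is a bijection from the paths starting at level $n$ onto the left special points of $\Xp_n$, and $\Past_1(x_\omega)=C_{s(e_n)}$.
\end{claim}

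Let $c\in C_{s(e_n)}$. By (b) and induction, for every $m>n$ the word
\begin{equation}\label{eq:suffix}
c\,y(e_n)\,\zeta_n(y(e_{n+1}))\dotsm\zeta_n\dotsm\zeta_{m-2}(y(e_{m-1}))
\end{equation}
is a suffix of $\zeta_n\dotsm\zeta_{m-1}(b)$ for some $b\in C_{s(e_m)}$. Hence $cx_\omega\in\Xp_n$.

Conversely, let $x\in\Xp_n$ and let $a,a'\in\Past_1(x)$ be distinct. Write $x=w\zeta_n(x')$ by cutting at the first occurrence of $\alpha\beta$. Extend $ax$ and $a'x$ to points of $\X_n$ and decompose them. We find $b,b'\in\Past_1(x')$ such that $aw$ and $a'w$ are suffixes of $\zeta_n(b)$ and $\zeta_n(b')$, respectively. Then $b\ne b'$, and by (a) the letters $a,a'$ lie in a common set $C_{v'}$. This argument applies at every level, so $b,b'$ lie in a common set $C_v$. By (a) again, $w=y(e)$ for an edge $e$ from $v'$ to $v$. Repeating with $(x',b,b')$, we obtain $x=x_\omega$ for a path $\omega$.

We have also seen that any two elements of $\Past_1(x)$ lie in a common set $C_{v'}$. These sets are disjoint, so $\Past_1(x_\omega)=C_{s(e_n)}$. Finally, cutting $x_\omega$ at the first $\alpha\beta$ recovers $y(e_n)$ and $x_{(e_{n+1},\dotsc)}$, and $y(e_n)$ determines $e_n$ through its tail and its length. So the map is injective.

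\begin{claim}\label{cl:H}
We have $\widehat L=L$, and $\omega\mapsto x_\omega$ induces an isomorphism from the tail equivalence groupoid on $\Omega$ onto $\G|_{\widehat L}$.
\end{claim}

For $\omega=(e_0,e_1,\dotsc)\in\Omega$ put $\omega^n=(e_n,e_{n+1},\dotsc)$, and write
\[
x_\omega=Y_n(\omega)\,\zeta^n(x_{\omega^n}).
\]
The word $Y_n(\omega)$ depends only on $e_0,\dotsc,e_{n-1}$, and its length tends to infinity with $n$. By \eqref{eq:suffix}, it is a proper suffix of $\zeta^n(b)$ for some $b\in\Past_1(x_{\omega^n})$. So the first $n$-cut of $x_\omega$ is $|Y_n(\omega)|$.

We show that $\{\omega\mid x_\omega\in C(w,w')\}$ is clopen for all words $w,w'$. It is closed because $\omega\mapsto x_\omega\in\Xp$ is continuous. Let $\omega$ belong to it. There is a $z\in\X$ which agrees with $x_\omega$ on $[|w'|,\infty[$ and has $z_{[|w'|-|w|,|w'|[}=w$. Consider those $n$ with $|Y_n(\omega)|\ge|w'|$. The first $n$-cut of $z$ in $[|w'|,\infty[$ is $|Y_n(\omega)|$. By Claim \ref{cl:special}, the $n$-block of $z$ before this cut is $\zeta^n(b_n)$ with $b_n\in C_{s(e_n)}$. It starts at the last $n$-cut $j_n$ before $|w'|$. Since $b_n\neq\alpha$, the position $j_n$ is not an $(n+1)$-cut, so $j_{n+1}<j_n$. We can therefore fix $n$ with $j_n\le|w'|-|w|$. Writing $Y_n(\omega)=w'w''$, we see that $ww''$ is a suffix of $\zeta^n(b_n)$. If $\eta\in\Omega$ has the same first $n$ edges as $\omega$, then $b_nx_{\eta^n}\in\Xp_n$, and hence $x_\eta\in C(w,w')$. So the set is open.

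Thus the sets of $\Bo$ contained in $L$ correspond to an algebra of clopen subsets of $\Omega$. This algebra separates points, so it contains all clopen subsets. Hence $\widehat L=L$, and with the topology from $\Xh$ this set is homeomorphic to $\Omega$.

If $\omega^n=\eta^n$, map $(\omega,\eta)$ to $\bigl(x_\omega,|Y_n(\omega)|-|Y_n(\eta)|,x_\eta\bigr)$. This is a well-defined injective homomorphism, and it is continuous on each basic bisection. To see that it is surjective, let $\sigma^kx_\omega=\sigma^lx_\eta$. For large $n$, the first $n$-cut of this point equals both $|Y_n(\omega)|-k$ and $|Y_n(\eta)|-l$. Hence $x_{\omega^n}=x_{\eta^n}$, so $\omega^n=\eta^n$, and $(\omega,\eta)$ is mapped to $(x_\omega,k-l,x_\eta)$. A continuous bijective homomorphism of \'etale groupoids which is a homeomorphism on units is a homeomorphism. This proves the claim.

\smallskip
By Claim \ref{cl:H} we may identify $K_0(J_\X)=K_0(B_\X)$ with $H$ as ordered groups. Since $d-1=1_L$, the index of $-[U]$ is $\uu$. We thereby also identify $\iota(H)\cong H/\Z\uu$ with a subgroup of $K_0(\OX)$. For $v\in V_n$ put
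\[
L^n_v=\{\zeta^n(x)\mid x\in\Xp_n,\ \Past_1(x)=C_v\}.
\]
This set is obtained from the cylinder set of a path ending at $v$ by deleting the common prefix $Y_n$. By \eqref{eq:equiv} it belongs to $\Bo$, and its class in $K_0(\OX)$ is $\iota[v]$.

\begin{claim}\label{cl:Gamma}
In $K_0(\OX)$ we have
\[
[T^n_a]=\sum_{b\in\al_{n+1}}M_n(b,a)[T^{n+1}_b]-\sum_{v\in V_{n+1}}N_n(v,a)\,\iota[v].
\]
\end{claim}

For each $b\in\al_{n+1}$ and each of the $M_n(b,a)$ suffixes $w$ of $\zeta_n(b)$ beginning with $a$, put
\[
T_{b,w}=\{\zeta^n(w)\zeta^{n+1}(x')\mid bx'\in\Xp_{n+1}\}\subseteq T^n_a.
\]
By \eqref{eq:equiv}, $T_{b,w}\in\Bo$ and $[T_{b,w}]=[T^{n+1}_b]$. Cutting a point of $T^n_a$ at its first positive $(n+1)$-cut writes it uniquely as $\zeta^n(w)\zeta^{n+1}(x')$, where $w$ is a suffix of $\zeta_n(b)$ for at least one $b\in\Past_1(x')$. The point lies in one of the sets above for each such $b$, and in no others. If $x'$ is not left special, there is just one such $b$. If $\Past_1(x')=C_v$ and there is more than one, then by (a) there are exactly $\mu_v(w)$. Therefore
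\[
\sum_{b,w}1_{T_{b,w}}=1_{T^n_a}+\sum_{v\in V_{n+1}}\sum_w(\mu_v(w)-1)\,1_{\zeta^n(w)L^{n+1}_v},
\]
where the last sum is the one defining $N_n(v,a)$. By \eqref{eq:equiv}, each set $\zeta^n(w)L^{n+1}_v$ has class $\iota[v]$. The claim follows.

\smallskip
To finish, let $\Lambda$ be the inductive limit of the groups $\Z^{\al_n}\oplus\iota(H)$ under the maps which fix $\iota(H)$ and send $a\in\al_n$ to $\bigl(M_na,-\sum_vN_n(v,a)\iota[v]\bigr)$. By \eqref{eq:lambda} and Claim \ref{cl:Gamma}, the assignments $a\mapsto\lambda_n(a)$ and $a\mapsto[T^n_a]$, together with the identity on $\iota(H)$, define homomorphisms
\[
\Lambda\to\Gamma\quad\text{and}\quad\Lambda\to K_0(\OX).
\]
Both are isomorphisms by \eqref{eq:G}, Claim \ref{cl:G} and the five lemma. The resulting isomorphism $\Gamma\to K_0(\OX)$ is compatible with the identifications of $H$ and $G$. It takes $\gamma_0=\sum_a\lambda_0(a)$ to $\sum_a[T^0_a]=[1]$.
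\end{proof}

\section{The $C^*$-algebras of minimal shift spaces}\label{sec:class}

In this section we use the notation and the results (B1)--(B4) of Appendix \ref{app:ext}.

\begin{theorem}\label{thm:unique}
Two admissible $C^*$-algebras $E_1$ and $E_2$ are isomorphic if and only if $\Inv(E_1)\cong\Inv(E_2)$.
\end{theorem}

\begin{proof}
Suppose that the invariants are isomorphic. By \cite{Ell76} and (B1), we may assume that $E_1$ and $E_2$ are given by unital extensions $\ee_1,\ee_2$ of the same crossed product $A$ by the same algebra $J=B\otimes\K$, where $(K_0(B),[1_B])=(H,\uu)$. We may also assume that they have the same index map, and that their $K_0$-sequences define the same element of $P(H/\Z\uu)$. By (B4) it suffices to find an automorphism $\varphi$ of $A$ with $\ee_1=\ee_2\varphi$ in $\Ext_s(A,J)$. We look for it in the group $\Aut_0(A)$ of automorphisms which act trivially on $K_*(A)$.

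Let $A_0\subseteq A$ be the AF subalgebra from (B1). By (B3) for $A_0$, restriction to $A_0$ gives a homomorphism
\[
r:\Ext_s(A,J)\to\Ext_s(A_0,J)=P(H).
\]
Naturality of the six-term sequence shows that the image of $r(\ee)$ in $P(H/\operatorname{im}\delta(\ee))$ is the pointed $K_0$-sequence of $\ee$. This has three consequences.
\begin{itemize}
\item[(i)] By (B3), a class $\ee$ is determined by $\delta(\ee)$ and $r(\ee)$.
\item[(ii)] If $\delta(\ee)=0$ and $\varphi\in\Aut_0(A)$, then $r(\ee\varphi)=r(\ee)$.
\item[(iii)] Since $P(\Z)\to P(H)\to P(H/\Z\uu)$ is exact, $r(\ee_1)-r(\ee_2)=\uu_*(y)$ for some $y\in P(\Z)$.
\end{itemize}
The definition of $r$, and (ii), apply equally with $\K$ in place of $J$.

By (B3), choose $\ttt\in\Ext_s(A,\K)$ whose index map takes the value $1$ on the generator of $K_1(A)$ which $\delta(\ee_2)$ takes to $\uu$. For $\varphi\in\Aut_0(A)$ put
\[
y_\varphi=r(\ttt\varphi-\ttt)\in P(\Z).
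\]
We have $\ttt\varphi\psi-\ttt=(\ttt\varphi-\ttt)\psi+(\ttt\psi-\ttt)$ and $\delta(\ttt\varphi-\ttt)=0$. So $\varphi\mapsto y_\varphi$ is a homomorphism, by (ii).

We claim that it is surjective. By the multiplicative structure of the universal coefficient theorem \cite{RS}, the image of $y_\varphi$ in $\Ext(G,\Z)$ is, up to sign, the element $KK(\varphi)-1$ of $\Ext(K_0(A),K_1(A))$. By (B2), every element of $\Ext(G,\Z)$ arises in this way. The kernel of $P(\Z)\to\Ext(G,\Z)$ is generated by the split extension $\Z\oplus G$ with distinguished element $(1,g_0)$. This generator is $\pm y_{\Ad U}$, because composing $\ttt$ with $\Ad U$ conjugates its Busby map by a unitary of index $\pm1$; see (B3). The claim follows.

Choose $\varphi$ with $y_\varphi=y$. The embedding $j:\K\to B\otimes\K$, $k\mapsto1\otimes k$, is non-degenerate and induces $1\mapsto\uu$ on $K_0$. So $j_*\ttt$ is a unital extension of $A$ by $J$, and $\delta(\ee_2-j_*\ttt)=0$. By (ii) and naturality,
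\[
r(\ee_2\varphi)-r(\ee_2)=r\bigl(j_*(\ttt\varphi)\bigr)-r(j_*\ttt)=\uu_*(y_\varphi)=r(\ee_1)-r(\ee_2).
\]
Now (i) gives $\ee_2\varphi=\ee_1$. The converse was noted after Definition \ref{def:adm}.
\end{proof}

\begin{theorem}\label{thm:main}
A $C^*$-algebra is isomorphic to $\OX$ for some infinite minimal shift space $\X$ if and only if it is admissible.

More precisely: $\OX\mapsto\Inv(\OX)$ is a bijection from the isomorphism classes of $C^*$-algebras of infinite minimal shift spaces onto the isomorphism classes of admissible sequences, and every class contains the algebra of a shift space on four letters.
\end{theorem}

\begin{proof}
Each such $\OX$ is admissible by Corollary \ref{cor:adm}. The map is injective by Theorem \ref{thm:unique} and surjective by Theorem \ref{thm:range}. If $E$ is admissible, Theorem \ref{thm:range} gives an $\X$ with $\Inv(\OX)\cong\Inv(E)$, and then $\OX\cong E$ by Theorem \ref{thm:unique}.
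\end{proof}

\begin{corollary}
Let $B$ be a non-zero unital AF algebra and $(Y,T)$ a Cantor minimal system. There is a minimal shift space $\X$, strongly orbit equivalent to $(Y,T)$, for which the kernel of $\rho:\OX\to C(\X)\rtimes\Z$ is isomorphic to $B\otimes\K$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:range} with $(H,\uu)=(K_0(B),[1])$, $G=K_0(C(Y)\rtimes\Z)$, $\Gamma=H/\Z\uu\oplus G$ and $\gamma_0=(0,[1])$. The ordered $K_0$-group with its unit determines the strong orbit equivalence class \cite[Theorem 2.1]{GPS}.
\end{proof}

\begin{corollary}
A countable abelian group $\Gamma$ is isomorphic to $K_0(\OX)$ for some infinite minimal $\X$ if and only if its torsion subgroup $\Gamma_{\mathrm t}$ embeds in $\Q/\Z$ and $\Gamma/\Gamma_{\mathrm t}$ is not cyclic.
\end{corollary}

\begin{proof}
In an admissible sequence $H$ and $G$ are torsion free. So $\Gamma_{\mathrm t}\cong(H\cap\Q\uu)/\Z\uu$, and $\Gamma/\Gamma_{\mathrm t}$ maps onto the non-cyclic group $G$. Conversely, let $H\subseteq\Q$ be the preimage of $\Gamma_{\mathrm t}\subseteq\Q/\Z$, with $\uu=1$. Order $G=\Gamma/\Gamma_{\mathrm t}$ by an embedding in $\mathbb R$, and choose any $\gamma_0$ with positive image. This is an admissible sequence, and Theorem \ref{thm:range} applies.
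\end{proof}

\appendix
\section{Dimension groups}

By \cite{EHS}, a countable dimension group is an inductive limit of groups $\Z^{F_i}$ along non-negative matrices. If it is simple and not cyclic, one can arrange that all entries of these matrices are at least $2$. The following consequences are standard.

\begin{lemma}\label{lem:dim}
Let $G$ be a countable non-cyclic simple dimension group, and let $g\in G^+$.
\begin{enumerate}
\item Let $\al$ be a finite set, and let $p_0:\Z^\al\to G$ be strictly positive on $\al$. Then $p_0=pM$, where $F$ is a finite set, $p:\Z^F\to G$ is strictly positive on $F$, all entries of $M:\Z^\al\to\Z^F$ are at least $1$, $\ker M=\ker p_0$, and $g\in p(\Z^F_+)$.
\item If $g>0$ and $R,l\ge1$, then $g=(R+1)g^{(0)}+R(g^{(1)}+\dotsb+g^{(l)})$ for some $g^{(0)},\dotsc,g^{(l)}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an inductive system as above. Its basis vectors have strictly positive images in $G$. For (1), lift $p_0$ to a positive map into some $\Z^{F_i}$. Move along the system until the finitely generated group $\ker p_0$ has been killed, all entries are positive, and $g$ is represented by a non-negative vector. For (2), note that the coordinates of a representative of $g$ tend to infinity along the system. Every large integer has the form $(R+1)x_0+R(x_1+\dotsb+x_l)$ with all $x_i\ge1$.
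\end{proof}

\section{Extensions of $C^*$-algebras}\label{app:ext}

Let $A$ be the crossed product of a Cantor minimal system, and put $(G,g_0)=(K_0(A),[1])$. For an abelian group $H$, let $P(H)$ be the group of congruence classes of \emph{pointed} extensions, that is, extensions $0\to H\to\Gamma\to G\to0$ with a distinguished lift $\gamma_0$ of $g_0$. Since $g_0$ has infinite order, dividing by $\Z\gamma_0$ identifies $P(H)$ with $\Ext(G/\Z g_0,H)$.

For a stable AF algebra $J$, let $\Ext_s(A,J)$ be the strong unital Ext-group. Its elements are unital extensions of $A$ by $J$, up to conjugation by unitaries in the multiplier algebra of $J$ and addition of unitally split extensions. We write $\delta(\ee):K_1(A)\to K_0(J)$ for the index map of $\ee$, and $\ee\varphi$ for the extension whose Busby map is that of $\ee$ composed with an automorphism $\varphi$ of $A$. We use the following published results.

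\begin{itemize}
\item[(B1)] The algebra $A$ is a simple unital A$\mathbb T$ algebra of real rank zero. We have $K_1(A)=\Z[U]$, and $G$ is a non-cyclic simple dimension group. There is a unital AF subalgebra $A_0\subseteq A$ such that $K_0(A_0)\to G$ is an isomorphism \cite{Put89,Put90,HPS,GPS}. Every isomorphism of $(K_0,K_0^+,[1],K_1)$ between two such crossed products is induced by a $*$-isomorphism \cite{Ell93}.

\item[(B2)] Every element of $KK(A,A)$ which acts as the identity on $K_*(A)$ is the class of an automorphism of $A$ \cite{KK}; see also \cite[Remark 3.3]{ERR}.

\item[(B3)] There is a natural exact sequence
\[
0\to P(K_0(J))\to\Ext_s(A,J)\overset{\delta}{\to}\Hom(K_1(A),K_0(J))\to0,
\]
and likewise for $A_0$. An extension with $\delta=0$ corresponds to its $K_0$-sequence, pointed by the class of the unit \cite[Theorem 4.14]{GR}. Conjugating a Busby map by a unitary of the corona algebra leaves the $K_0$-sequence unchanged and shifts the distinguished element by the index of that unitary, up to sign \cite[Section 3]{GR}.

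\item[(B4)] A unital extension of $A$ by $J$ is full, since $A$ is simple. As $J$ has the corona factorization property, it absorbs all unitally split extensions \cite{EK,KN}. Hence two unital extensions with the same class in $\Ext_s(A,J)$ have isomorphic middle algebras.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Brix} K. A. Brix, \emph{Sturmian subshifts and their $C^*$-algebras}, arXiv:2107.10613.

\bibitem{BC} K. A. Brix and T. M. Carlsen, \emph{$C^*$-algebras, groupoids and covers of shift spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 134--185.

\bibitem{Car} T. M. Carlsen, \emph{Symbolic dynamics, partial dynamical systems, Boolean algebras and $C^*$-algebras generated by partial isometries}, arXiv:math/0604165.

\bibitem{CE} T. M. Carlsen and S. Eilers, \emph{Matsumoto $K$-groups associated to certain shift spaces}, Doc. Math. \textbf{9} (2004), 639--671.

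\bibitem{CD} H. Cheriyath and S. Donoso, \emph{Asymptoticity, automorphism groups and strong orbit equivalence}, arXiv:2504.03533.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{ERR} S. Eilers, G. Restorff and E. Ruiz, \emph{Classification of extensions of classifiable $C^*$-algebras}, Adv. Math. \textbf{222} (2009), 2153--2172.

\bibitem{Ell76} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{Ell93} G. A. Elliott, \emph{On the classification of $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

\bibitem{EK} G. A. Elliott and D. Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001), 385--409.

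\bibitem{Fuchs} L. Fuchs, \emph{Infinite abelian groups}, Vol. I, Academic Press, 1970.

\bibitem{GR} J. Gabe and E. Ruiz, \emph{The unital Ext-groups and classification of $C^*$-algebras}, Glasg. Math. J. \textbf{62} (2020), 201--231.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem{HW} Z. He and S. Wei, \emph{A note on the nuclear dimension of Cuntz--Pimsner $C^*$-algebras associated with minimal shift spaces}, arXiv:2112.15519.

\bibitem{HPS} R. H. Herman, I. F. Putnam and C. F. Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. \textbf{3} (1992), 827--864.

\bibitem{KK} A. Kishimoto and A. Kumjian, \emph{The Ext class of an approximately inner automorphism}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4127--4148.

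\bibitem{KST} S. Kolyada, L. Snoha and S. Trofimchuk, \emph{Noninvertible minimal maps}, Fund. Math. \textbf{168} (2001), 141--163.

\bibitem{KN} D. Kucerovsky and P. W. Ng, \emph{The corona factorization property and approximate unitary equivalence}, Houston J. Math. \textbf{32} (2006), 531--550.

\bibitem{Mat} K. Matsumoto, \emph{On $C^*$-algebras associated with subshifts}, Internat. J. Math. \textbf{8} (1997), 357--374.

\bibitem{Put89} I. F. Putnam, \emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. \textbf{136} (1989), 329--353.

\bibitem{Put90} I. F. Putnam, \emph{On the topological stable rank of certain transformation group $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 197--207.

\bibitem{Ror} M. R{\o}rdam, \emph{Classification of extensions of certain $C^*$-algebras by their six term exact sequences in $K$-theory}, Math. Ann. \textbf{308} (1997), 93--117.

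\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Wei} S. Wei, \emph{Nuclear dimension of Cuntz--Pimsner $C^*$-algebras of one-sided subshifts}, arXiv:2612.05346.

\end{thebibliography}
\end{document}
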